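\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\rho^{\otimes n}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{The Optimal Overhead Rate of Approximate Virtual Quantum Recovery}}
\author{Claude}
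\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Virtual recovery restores a lost subsystem by quasi-probability sampling, and tolerating an error can reduce its sampling overhead. The known upper and lower bounds on this overhead do not match. Here we determine its exponential growth rate on many copies of an arbitrary tripartite state. The rate is an additive quantity defined by a variational formula on one copy, and it is the same for every trace-norm error in $(0,2)$. Below this rate the error tends to $2$ exponentially fast. Above it the error vanishes with an exponent that we determine exactly. The rate is zero precisely for quantum Markov chains. It is infinite precisely for states carrying ghost information, whose error floor we show tends to $2$, although the previously known lower bound tends to $0$. A single-copy semidefinite program decides whether approximate recovery is exponentially cheaper than exact recovery. It is not cheaper for the $W$ state, whose rate is $\log 3$, but it is cheaper for almost every generalized $W$ state.
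\end{abstract}

\section{Introduction}

Suppose that the subsystem $C$ of a state $\rho_{ABC}$ is lost and has to be rebuilt by acting on $B$. A quantum channel can do this exactly when the state is a quantum Markov chain (QMC), that is, when its conditional mutual information (CMI) vanishes \cite{HJPW}. It can do so approximately when the CMI is small \cite{FR}. If only expectation values are needed, one may also use Hermitian-preserving and trace-preserving (HPTP) maps. These are simulated by sampling channels with signed weights, at the price of a sampling overhead \cite{Temme,Jiang,RTG}.

Chen et al.\ \cite{Chen} characterized the states that HPTP maps recover exactly, the virtual quantum Markov chains (VQMCs). They also gave semidefinite programs (SDPs) for the exact overhead and for the least recovery error. Liu, Lin and Xu \cite{LLX} attributed the failure of virtual recovery to \emph{ghost information}, measured it by a scalar $\delta$, and proved that $\delta$ is a lower bound on the error. They then bounded the logarithmic overhead $\nu_\eps$ at error $\eps$ through the singular values of a restricted partial trace. Their upper and lower bounds do not match. In particular, they do not tell how fast the overhead grows when $n$ copies are recovered jointly.

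In this work we find that growth rate. For every finite-dimensional state we prove
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\frac1n\,\nu_\eps(\rn)=V(\rho)\qquad(0<\eps<2),
\end{equation}
where $V$ is defined on a single copy by complex interpolation between the norm that measures error and the norm that measures overhead. Theorem~\ref{thm:main} also gives an exponential strong converse and the exact error exponent. For states with ghost information we show that the error floor tends to $2$, while $\delta(\rn)\to0$. Table~\ref{tab:prior} compares these results with earlier ones.

Equation~\eqref{eq:intro} is modelled on the asymptotic equipartition property \cite{TCR}, and our error exponent has the form known for smoothing the max-relative entropy \cite{LYH}. Regularized smoothed overheads have been defined and bounded for circuit cutting \cite{JZW,Piveteau}. Complex interpolation has been applied to R\'enyi divergences \cite{Beigi} and to a R\'enyi CMI \cite{RCMI}. Tensor-power asymptotics of $K$-functionals have been studied for weighted $\ell^p$ spaces \cite{Kfun}. For the different task of channel discrimination, Schmitt and Sutter \cite{SS} derived a strong converse from a single-letter variational formula.

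\begin{table}[t]
\caption{Results on recovery after the loss of a subsystem.}
\label{tab:prior}
\centering\footnotesize
\begin{tabular}{@{}llp{5.2cm}p{4.2cm}@{}}
\hline
Ref. & Setting & Result & Left open\\
\hline
\cite{HJPW,FR} & channels & recovery controlled by the CMI & virtual maps\\
\cite{Chen} & HPTP & VQMC criterion; SDPs for $\nu_0$ and the least error & overhead rate at nonzero error\\
\cite{LLX} & HPTP & floor $\delta$; spectral bounds on $\nu_\eps$ & matching bounds; many copies\\
Here & HPTP & exact rate $V$; strong converse; error exponent; floor tending to $2$ & strong converse exponent\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:floor} treats the error floor. Section~\ref{sec:ach} defines $V$ and constructs recovery maps, and Section~\ref{sec:overhead} proves their optimality. Section~\ref{sec:comp} compares $V$ with the exact overhead and with the CMI. Section~\ref{sec:concl} lists open questions.

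\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Norms}

Systems are finite dimensional, logarithms are natural, and $\|\cdot\|_p$ is the Schatten norm. We abbreviate $\rho=\rho_{ABC}$. For a linear map $\cM$ from operators on $B$ to operators on $BC$, put
\[
\cM[\rho]=(\id_A\otimes\cM)(\rho_{AB}).
\]
For the state $\rn$, maps act jointly from $B^n$ to $B^nC^n$. The diamond norm is
\begin{equation}\label{eq:diamond}
\|\cM\|_\diamond=\max\bigl\{\bigl|\Tr[Y(\id_R\otimes\cM)(Z)]\bigr| : \|Y\|_\infty\le1,\ \|Z\|_1\le1\bigr\},\qquad R\cong B.
\end{equation}
Enlarging $R$ does not change it, and it is multiplicative under tensor products \cite{Watrous}. The map $\cM^\sharp(Z)=\cM(Z^\dagger)^\dagger$ has the same diamond norm as $\cM$, and $\cM^\sharp[\rho]=\cM[\rho]^\dagger$.

\subsection{HPTP Maps and Sampling Overhead}

The overhead $c(\cR)$ of an HPTP map is the least $c_1+c_2$ such that $\cR=c_1\cN_1-c_2\cN_2$ with $c_i\ge0$ and channels $\cN_i$. By \cite[Theorem 3]{RTG}, $c(\cR)=\|\cR\|_\diamond$. With $\cR$ ranging over HPTP maps, define
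\begin{align*}
\eps_{\min}(\rho)&=\min\|\cR[\rho]-\rho\|_1,\\
\nu_\eps(\rho)&=\log\min\{c(\cR):\|\cR[\rho]-\rho\|_1\le\eps\},\\
\eps_n(r)&=\min\{\|\cR[\rn]-\rn\|_1:c(\cR)\le e^{nr}\}\qquad(r\ge0).
\end{align*}
An empty minimum is $\infty$. The state is a VQMC if $\eps_{\min}(\rho)=0$. The first lemma allows us to work with arbitrary linear maps.

\begin{lemma}[Trace correction]\label{lem:tp}
Let $\cM$ be linear, let $X$ be the Hermitian part of $\cM[\rho]$, and let $\tau$ be a state on $BC$. There is an HPTP map $\cR$ with
\[
c(\cR)\le2\|\cM\|_\diamond+1,\qquad \cR[\rho]=X+(\rho_A-\Tr_{BC}X)\otimes\tau .
\]
In particular, $\|\cR[\rho]-\rho\|_1\le2\|\cM[\rho]-\rho\|_1$.
\end{lemma}

\begin{proof}
Put $\cM'=(\cM+\cM^\sharp)/2$ and $\cR(Z)=\cM'(Z)+(\Tr Z-\Tr\cM'(Z))\tau$. Both bounds follow from the triangle inequality and contractivity of the partial trace.
\end{proof}

\subsection{The Recovery Norm}

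\begin{definition}[Recovery norm]
Let $\cX_\rho=\{\cM[\rho]:\cM\text{ linear}\}$. For $X\in\cX_\rho$, set
\[
\|X\|_\rho=\min\{\|\cM\|_\diamond:\cM[\rho]=X\}.
\]
For a linear functional $w$ on $\cX_\rho$, let $\|w\|_1^*$ and $\|w\|_\rho^*$ be its norms dual to $\|\cdot\|_1$ and $\|\cdot\|_\rho$.
\end{definition}

We have $\|X\|_1\le\|X\|_\rho$. By Lemma~\ref{lem:tp}, $\rho$ is a VQMC if and only if $\rho\in\cX_\rho$. We regard an operator $W$ on $ABC$ as the functional $X\mapsto\Tr[WX]$. Then
\begin{equation}\label{eq:witness}
\bigl|\Tr[W\cM[\rho]]\bigr|\le\|W\|_\rho^*\,\|\cM\|_\diamond,\qquad \|W^\dagger\|_\rho^*=\|W\|_\rho^*\le\|W\|_1^*\le\|W\|_\infty .
\end{equation}
By the Hahn--Banach theorem, every $w$ is represented by some $W$ with $\|W\|_\infty=\|w\|_1^*$.

\begin{lemma}[Tensor products]\label{lem:tensor}
For tripartite states $\rho,\sigma$ we have $\cX_{\rho\otimes\sigma}=\cX_\rho\otimes\cX_\sigma$, and
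\[
\|X\otimes X'\|_{\rho\otimes\sigma}\le\|X\|_\rho\|X'\|_\sigma,\quad
\|w\otimes w'\|_1^*\le\|w\|_1^*\|w'\|_1^*,\quad
\|w\otimes w'\|_{\rho\otimes\sigma}^*\le\|w\|_\rho^*\|w'\|_\sigma^* .
\]
\end{lemma}

\begin{proof}
Product maps span all maps, which gives the identity of spaces. The first inequality follows by tensoring optimal maps, and the second by tensoring Hahn--Banach representatives.

For the third, assume $\|w\|_\rho^*,\|w'\|_\sigma^*\le1$. The functional $f(\cM)=w(\cM[\rho])$ lies in the dual unit ball of the diamond norm. By \eqref{eq:diamond} and the bipolar theorem, $f$ is a convex combination of functionals $\cM\mapsto\Tr[Y(\id\otimes\cM)(Z)]$ with $\|Y\|_\infty,\|Z\|_1\le1$. The same holds for the functional $f'$ defined by $w'$ and $\sigma$. A tensor product of two such functionals has the same form, so $f\otimes f'$ has dual norm at most $1$. Finally, $(f\otimes f')(\cM)=(w\otimes w')(\cM[\rho\otimes\sigma])$ holds for product maps, and hence for all maps.
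\end{proof}

\subsection{Complex Interpolation}

Call a function on a closed vertical strip \emph{admissible} if it is bounded and continuous there and analytic in the interior. The strip is $0\le\re z\le1$ unless stated otherwise. For an admissible $F$ with values in $\cX_\rho$, put
\[
M_0(F)=\sup_{y\in\mathbb R}\|F(iy)\|_1,\qquad M_1(F)=\sup_{y\in\mathbb R}\|F(1+iy)\|_\rho .
\]
For $0<\theta<1$, Calder\'on's interpolation norm \cite{Calderon,BL} on $\cX_\rho$ is
\begin{equation}\label{eq:N}
N_\theta(X)=\inf\bigl\{M_0(F)^{1-\theta}M_1(F)^\theta:F(\theta)=X\bigr\}.
\end{equation}
Multiplying $F$ by $e^{\lambda(z-\theta)}$ with real $\lambda$ rescales $M_0$ and $M_1$ without changing the product in \eqref{eq:N}. Thus \eqref{eq:N} agrees with the usual definition through $\max\{M_0,M_1\}$. A constant $F$ gives
\begin{equation}\label{eq:geo}
N_\theta(X)\le\|X\|_1^{1-\theta}\|X\|_\rho^\theta .
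\end{equation}

A \emph{dual family} is an admissible $G$, with values in the functionals on $\cX_\rho$, such that $\|G(iy)\|_1^*\le1$ and $\|G(1+iy)\|_\rho^*\le1$ for all $y$. In finite dimensions, the duality theorem \cite[Corollary 4.5.2]{BL} states that
\begin{equation}\label{eq:duality}
N_\theta(X)=\sup\{|G(\theta)(X)|:G\text{ a dual family}\}.
\end{equation}
Vertical translates of a dual family are dual families, so
\begin{equation}\label{eq:line}
|G(x+iy)(X)|\le N_x(X)\qquad(0<x<1).
\end{equation}
We also use the Poisson formula. It provides a probability measure $\mu_\theta$ on the boundary of the strip such that $F(\theta)=\int F\,d\mu_\theta$ for every admissible $F$.

\section{Ghost Information and the Many-copy Error Floor}\label{sec:floor}

\subsection{Ghost Observables}

In basis-free form, the kernel failure measure of \cite{LLX} is
\[
\delta(\rho)=\max\bigl\{\|\Tr_A[(U\otimes I)\rho]\|_1:\ \|U\|_2\le1,\ \Tr_A[(U\otimes I)\rho_{AB}]=0\bigr\},
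\]
where $U$ is an operator on $A$. That work proves $\eps_{\min}\ge\delta$. This bound deteriorates with the number of copies.

\begin{proposition}\label{prop:delta}
For every state, $\delta(\rn)\le\|\rho_A\|_2^n$. If $\rho$ is not a VQMC, then $\|\rho_A\|_2<1$.
\end{proposition}

\begin{proof}
It suffices to treat $n=1$. Let $U=\sum_ks_k\ket{a_k}\bra{b_k}$ be a singular value decomposition. H\"older's inequality and two applications of Cauchy--Schwarz give
\[
\|\Tr_A[(U\otimes I)\rho]\|_1\le\sum_ks_k\sqrt{\bra{a_k}\rho_A\ket{a_k}\bra{b_k}\rho_A\ket{b_k}}\le\|U\|_2\|\rho_A\|_2 .
\]
If $\rho_A$ is pure, then $\rho=\rho_A\otimes\rho_{BC}$ is a QMC.
\end{proof}

Call a Hermitian operator $\Gamma$ on $ABC$ a \emph{ghost observable} if $\|\Gamma\|_\rho^*=0$. Its expectation vanishes after every linear recovery. The next lemma is a coordinate-free version of the SDP duality in \cite{Chen}.

\begin{lemma}[Dual form of the floor]\label{lem:floor}
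The error $\eps_{\min}(\rho)$ is the maximum of $\Tr[\Gamma\rho]$ over ghost observables $\Gamma$ and Hermitian operators $H$ on $A$ with $\|\Gamma+H\otimes I\|_\infty\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tp}, the outputs of HPTP maps are exactly the Hermitian $X\in\cX_\rho$ with $\Tr_{BC}X=\rho_A$. They form a real affine space, whose directions are the Hermitian elements of $\cX_\rho\cap\ker\Tr_{BC}$. The annihilator of an intersection is the sum of the annihilators. The Hermitian operators annihilating these directions are therefore those of the form $W=\Gamma+H\otimes I$. For such a $W$ and every output $X$, we have $\Tr[W(\rho-X)]=\Tr[\Gamma\rho]$. The claim is now the Hahn--Banach formula for the distance to an affine subspace.
\end{proof}

\subsection{Amplification of the Floor}

\begin{theorem}[Many-copy error floor]\label{thm:floor}
For every state $\rho$ and every $n\ge1$,
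\[
\eps_{\min}(\rn)\ \ge\ 2-2\Bigl(1-\tfrac14\eps_{\min}(\rho)^2\Bigr)^{n/2}.
\]
\end{theorem}

The idea is to measure an optimal witness on each copy. No joint recovery map can change the distribution of the outcomes.

\begin{proof}
Take an optimal $W=\Gamma+H\otimes I$ in Lemma~\ref{lem:floor}, and measure $E_x=(I+xW)/2$, $x=\pm1$, on each copy. Let $P$ and $Q$ be the outcome distributions on $\rho$ and on a product state $\rho_A\otimes\tau$. Then $Q(x)=(1+x\Tr[H\rho_A])/2$ and $\|P-Q\|_1=\eps_{\min}(\rho)$.

Let $\cR$ be any HPTP map on $n$ copies. Expand $E_{x_1}\otimes\dots\otimes E_{x_n}$ using $E_x=\frac12(I+xH)\otimes I+\frac x2\Gamma$. By Lemma~\ref{lem:tensor}, every term containing a factor $\Gamma$ vanishes on $\cR[\rn]$. The remaining term acts only on $A^n$, whose marginal is $\rho_A^{\otimes n}$. Thus the measurement maps $\cR[\rn]$ to $Q^{\otimes n}$. With $b=\sum_x\sqrt{P(x)Q(x)}$, the Fuchs--van de Graaf inequalities give
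\[
\|\cR[\rn]-\rn\|_1\ge\|P^{\otimes n}-Q^{\otimes n}\|_1\ge2-2b^n,\qquad b^2\le1-\tfrac14\|P-Q\|_1^2.\qedhere
\]
\end{proof}

\begin{example}[GHZ states]
For $\ket{\mathrm{GHZ}_d}=d^{-1/2}\sum_i\ket{iii}$ with $d\ge2$, every element of $\cX_\rho$ is block diagonal on $A$. Hence $\Gamma=\frac2d\sum_{i\ne j}\ket{iii}\bra{jjj}$ is a ghost observable. With $H=(\frac2d-1)I$, the eigenvalues of $\Gamma+H\otimes I$ are $\pm1$ and $\frac2d-1$. Lemma~\ref{lem:floor} gives $\eps_{\min}\ge2(1-1/d)$, and copying the classical value of $B$ attains this bound. The value $\eps_{\min}=1$ stated in \cite{LLX} is therefore correct for trace-preserving maps only when $d=2$. For $n$ copies of the qubit GHZ state the floor is $2-2^{1-n}$, whereas $\delta\le2^{-n/2}$.
\end{example}

\section{Constructive Recovery of Many Copies}\label{sec:ach}

\subsection{The Interpolated Overhead}

\begin{definition}[Interpolated overhead]\label{def:V}
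For a VQMC $\rho$, set
\[
V_\theta(\rho)=\frac1\theta\log N_\theta(\rho)\quad(0<\theta<1),\qquad V_1(\rho)=\log\|\rho\|_\rho,\qquad V(\rho)=\inf_{0<\theta<1}V_\theta(\rho).
\]
For any other state, set all these quantities equal to $\infty$.
\end{definition}

Normalizing $M_0$ in \eqref{eq:N} gives the explicit form
\begin{equation}\label{eq:V}
V_\theta(\rho)=\inf\Bigl\{\sup_y\log\|F(1+iy)\|_\rho\ :\ F\text{ admissible},\ F(\theta)=\rho,\ \sup_y\|F(iy)\|_1\le1\Bigr\}.
\end{equation}
This formula involves only operators on one copy of $ABC$.

\begin{proposition}[Properties of $V_\theta$]\label{prop:V}
Let $\rho,\sigma$ be VQMCs.
\begin{enumerate}
\item[(i)] $V_\theta$ is nonnegative and nondecreasing in $\theta$. It tends to $V$ as $\theta\to0$ and to $V_1$ as $\theta\to1$.
\item[(ii)] $V_\theta(\rho\otimes\sigma)=V_\theta(\rho)+V_\theta(\sigma)$ for $0<\theta\le1$, and $V$ is also additive.
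\item[(iii)] $nV_1(\rho)\le\nu_0(\rn)\le nV_1(\rho)+\log3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:duality} and \eqref{eq:line}, $\log N_\theta(\rho)=\sup_G\log\sup_y|G(\theta+iy)(\rho)|$. This is convex in $\theta$ by the three-lines theorem. The constant family $G=\Tr$ and \eqref{eq:geo} give $0\le\log N_\theta(\rho)\le\theta V_1$. A convex function that vanishes at $0$ has a nondecreasing ratio to $\theta$. For the limit at $1$, choose $w$ with $\|w\|_\rho^*=1$ and $w(\rho)=e^{V_1}$, and use the dual family $G(z)=(\|w\|_1^*)^{z-1}w$.

(ii) By Lemma~\ref{lem:tensor}, tensor products of functions in \eqref{eq:N} give ``$\le$'', and tensor products of dual families in \eqref{eq:duality} give ``$\ge$''. For $\theta=1$, use the first and third inequalities of that lemma with norming functionals. Letting $\theta\to0$ covers $V$.

(iii) Combine (ii) with Lemma~\ref{lem:tp}.
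\end{proof}

Thus $V_1$ is the overhead rate of exact recovery.

\subsection{The Recovery Map and Its Overhead}

\begin{theorem}[Upper bound]\label{thm:upper}
For every VQMC $\rho$, all $n\ge1$, $0<\theta<1$ and $0<\eps\le2$,
\begin{equation}\label{eq:upper}
\nu_\eps(\rn)\le nV_\theta(\rho)+\frac{1-\theta}{\theta}\log\frac2\eps+\log3 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $v>V_\theta$ and choose $F$ in \eqref{eq:V} with $M_1(F)\le e^v$. The function $\tilde F(z)=(\eps/2)^{1-z/\theta}F(z)^{\otimes n}$ is admissible, and $\tilde F(\theta)=\rn$. Keep only the right boundary in its Poisson formula:
\[
X=\int_{\re z=1}\tilde F\,d\mu_\theta\ \in\cX_{\rn}.
\]
On the left boundary $\|\tilde F\|_1\le\eps/2$, so $\|\rn-X\|_1\le\eps/2$. By Lemma~\ref{lem:tensor}, $\|X\|_{\rn}\le(2/\eps)^{(1-\theta)/\theta}e^{nv}$, and this bound is at least $1$. Apply Lemma~\ref{lem:tp} to a cheapest linear map producing $X$, and let $v\to V_\theta$.
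\end{proof}

\section{The Optimal Sampling Overhead}\label{sec:overhead}

Until Theorem~\ref{thm:main}, $\rho$ is a VQMC, and we omit it from $V_\theta$ and $V$.

\subsection{Lower Bound from a Witness}

By \eqref{eq:witness}, a lower bound on the overhead requires a bounded observable with large expectation on $\rn$ and small dual recovery norm. We obtain one by averaging a dual family against the Fej\'er kernel
\[
\varphi_\eta(z)=\frac{2\sinh^2(\eta z/2)}{\pi\eta z^2}\qquad(\eta>0),
\]
which is an entire function.

\begin{lemma}[Fej\'er average]\label{lem:fejer}
If $f$ is admissible on $0\le\re z\le m$, then $\int_{\mathbb R}(f\varphi_\eta)(x+iy)\,dy$ does not depend on $x\in[0,m]$. Moreover, for all $x\ge0$,
\[
\int_{\mathbb R}\varphi_\eta(x+iy)\,dy=1,\qquad\int_{\mathbb R}|\varphi_\eta(x+iy)|\,dy\le e^{\eta x}.
\]
\end{lemma}

\begin{proof}
We have
\[
|\varphi_\eta(x+iy)|=\frac2{\pi\eta}\,\frac{\sinh^2(\eta x/2)+\sin^2(\eta y/2)}{x^2+y^2}.
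\]
This is $O(y^{-2})$ uniformly on the strip, so the first claim follows from Cauchy's theorem. On the line $x=0$ the kernel is $2\sin^2(\eta y/2)/(\pi\eta y^2)$, which is nonnegative and has integral $1$. Taking $f=1$ gives the integral on the other lines. For $s=\eta x>0$, the displayed formula bounds the absolute integral by $1+(\cosh s-1)/s\le1+\sinh s\le e^s$.
\end{proof}

\begin{proposition}[Witness at the optimal rate]\label{prop:wit}
For every $r<V$ there are Hermitian operators $W_m$ on $m$ copies, $m\ge2$, such that
\[
\|W_m\|_\infty\le1,\qquad\|W_m\|_{\rho^{\otimes m}}^*\le e^{-mr},\qquad\lim_{m\to\infty}\Tr[W_m\rho^{\otimes m}]=1 .
\]
\end{proposition}

The three properties will come from evaluating one integral on three different vertical lines.

\begin{proof}
\textit{Step 1: rescaled dual families.}
Since $N_{1/m}(\rho)\ge e^{V/m}$, Eq.~\eqref{eq:duality} provides a dual family $G_m$ which, after multiplication by a phase, satisfies
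\[
G_m(1/m)(\rho)\ge(1-m^{-2})e^{V/m}.
\]
On the strip $0\le\re z\le m$, define
\[
f_m(z)=e^{-Vz}G_m(z/m)^{\otimes m},\qquad h_m(z)=f_m(z)(\rho^{\otimes m}).
\]
By the choice of $G_m$ and by \eqref{eq:line},
\begin{equation}\label{eq:h}
h_m(1)\ge(1-m^{-2})^m,\qquad|h_m(x+iy)|\le e^{x(V_{x/m}-V)}\le e^{x(V_1-V)}\quad(0<x<m).
\end{equation}

\textit{Step 2: the limit is constant.}
By \eqref{eq:h} and Montel's theorem, every subsequence of $(h_m)$ has a further subsequence that converges locally uniformly on $\re z>0$ to an analytic function $h$. Since $V_{x/m}\to V$, we have $|h|\le1$ and $h(1)=1$. The maximum principle forces $h\equiv1$. Hence $h_m(z)\to1$ whenever $\re z>0$.

\textit{Step 3: three lines.}
Put $\eta=V-r$ and
\[
w_m=\int_{\mathbb R}(f_m\varphi_\eta)(x+iy)\,dy .
\]
By Lemma~\ref{lem:fejer}, this functional is independent of $x\in[0,m]$. By Lemma~\ref{lem:tensor}, the line $x=0$ gives $\|w_m\|_1^*\le1$, and the line $x=m$ gives $\|w_m\|^*_{\rho^{\otimes m}}\le e^{-Vm}e^{\eta m}=e^{-mr}$. On the line $x=1$, Step 2, the bound \eqref{eq:h} and dominated convergence give $w_m(\rho^{\otimes m})\to1$.

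Let $W_m$ be the Hermitian part of a Hahn--Banach representative of $w_m$. By \eqref{eq:witness}, it has all three properties.
\end{proof}

It follows that every linear map $\cM$ with error at most $\eps<1$ on $m$ copies satisfies
\begin{equation}\label{eq:weak}
\|\cM\|_\diamond\ge(1-\eps-o(1))\,e^{mr}.
\end{equation}

\subsection{The Exponential Strong Converse}

To reach errors close to $2$, we need a witness that is almost positive. We build it by measuring $W_m$ on many blocks and multiplying the parity of the outcomes by a polynomial of low degree. Polynomials of the required kind are known from the approximation of symmetric Boolean functions \cite{KLS,deWolf}. We include a construction.

\begin{lemma}[Polynomial filter]\label{lem:poly}
For every $\lambda\in(0,1)$ there is $\beta\in(0,1/4)$ with the following property. For all large $k$, some real polynomial $q$ of degree at most $\lambda k$ satisfies, at integers $j$,
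\[
q(j)=(-1)^j\quad(0\le j\le\beta k),\qquad|q(j)|\le e^{-\beta k}\quad(\beta k<j\le k).
\]
\end{lemma}

\begin{proof}
Choose $\beta<\lambda/4$ so small that $2\beta\log(e/\beta)+\beta<\lambda\sqrt\beta/2$. Put $M=\lceil2\beta k\rceil$, $D=\lfloor\lambda k/2\rfloor$ and $\xi(j)=1+2(M-j)/k$. With $T_D$ the Chebyshev polynomial of degree $D$, set
\[
q(j)=\sum_{0\le i\le\beta k}(-1)^iL_i(j)\frac{T_D(\xi(j))}{T_D(\xi(i))},\qquad L_i(j)=\prod_{\substack{0\le l\le M\\ l\ne i}}\frac{j-l}{i-l}.
\]
The degree is at most $M+D\le\lambda k$ for large $k$. By construction, $q(j)=(-1)^j$ for $j\le\beta k$, and $q(j)=0$ for $\beta k<j\le M$.

Let $M<j\le k$. Then $|\xi(j)|\le1$, so $|T_D(\xi(j))|\le1$. Also
\[
|L_i(j)|\le\frac{k^M}{i!\,(M-i)!}\le\Bigl(\frac{2ek}M\Bigr)^M\le(e/\beta)^M .
\]
For $i\le\beta k$ we have $\xi(i)\ge1+2\beta$, and therefore $T_D(\xi(i))\ge\frac12(1+2\sqrt\beta)^D\ge\frac12e^{D\sqrt\beta}$. Thus $|q(j)|\le2(k+1)(e/\beta)^Me^{-D\sqrt\beta}$. By the choice of $\beta$, this is at most $e^{-\beta k}$ for large $k$.
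\end{proof}

\begin{proposition}[Strong converse]\label{prop:sc}
If $0\le r<V$, there is $a>0$ such that $\eps_n(r)\ge2-e^{-an}$ for all large $n$.
\end{proposition}

\begin{proof}
\textit{Step 1: blocks.}
Choose $r'\in(r,V)$ and $\lambda\in(0,1)$ with $(1-\lambda)r'>r$, and take $\beta$ from Lemma~\ref{lem:poly}. By Proposition~\ref{prop:wit}, we can fix $m$ and a Hermitian contraction $W$ such that
\[
m\bigl((1-\lambda)r'-r\bigr)\ge1,\qquad\Tr[W\rho^{\otimes m}]\ge1-\beta,\qquad\|W\|^*_{\rho^{\otimes m}}\le e^{-mr'}.
\]
Divide the $n$ copies into $k=\lfloor n/m\rfloor$ blocks of size $m$. The operators below act as the identity on the remaining copies.

\textit{Step 2: the observable.}
For $x\in\{\pm1\}^k$, let $|x|=\sum_i(1-x_i)/2$ and $\Phi(x)=q(|x|)\prod_ix_i$. Then $\Phi(x)=1$ if $|x|\le\beta k$, and $|\Phi(x)|\le e^{-\beta k}$ otherwise. Write $\Phi(x)=\sum_S\hat\Phi(S)\prod_{i\in S}x_i$. Multiplication by $\prod_ix_i$ replaces each monomial by its complement, so $\hat\Phi(S)=0$ unless $|S|\ge(1-\lambda)k$. Parseval's identity and Cauchy--Schwarz give $\sum_S|\hat\Phi(S)|\le2^{k/2}$. Define
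\[
O=\sum_x\Phi(x)\bigotimes_{i=1}^k\frac{I+x_iW}2=\sum_S\hat\Phi(S)\,W^{\otimes S},
\]
where $W^{\otimes S}$ acts as $W$ on the blocks in $S$ and as $I$ elsewhere. The first expression shows that $-e^{-\beta k}I\le O\le I$. The second, with Lemma~\ref{lem:tensor}, shows that
\[
\|O\|_{\rn}^*\le2^{k/2}e^{-(1-\lambda)r'mk}.
\]

\textit{Step 3: expectations.}
On $\rn$ the outcomes $x_i$ are independent, and each equals $-1$ with probability at most $\beta/2$. Hoeffding's inequality gives $\Tr[O\rn]\ge1-2e^{-\beta^2k/2}$. If $\cR$ is HPTP with $c(\cR)\le e^{nr}$, then \eqref{eq:witness} and $n<m(k+1)$ give
\[
\bigl|\Tr[O\,\cR[\rn]]\bigr|\le e^{mr}(\sqrt2/e)^k .
\]
The difference $\Delta=\rn-\cR[\rn]$ is Hermitian and traceless, so $\Tr[O\Delta]\le\frac12(1+e^{-\beta k})\|\Delta\|_1$. Therefore
\[
\|\Delta\|_1\ge\frac{2}{1+e^{-\beta k}}\Bigl(1-2e^{-\beta^2k/2}-e^{mr}(\sqrt2/e)^k\Bigr).
\]
Since $m$ and $\beta$ are fixed, the claim follows.
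\end{proof}

\subsection{The Trade-off between Error and Overhead}

For exponentially small errors we use Peetre's $K$-functional \cite{BL}. For real $s$, let
\begin{align}
K_n(s)&=\min_{X\in\cX_{\rn}}\bigl(\|\rn-X\|_1+e^{-ns}\|X\|_{\rn}\bigr)\label{eq:K}\\
&=\max\bigl\{|w(\rn)|:\|w\|_1^*\le1,\ \|w\|_{\rn}^*\le e^{-ns}\bigr\}.\label{eq:Kdual}
\end{align}
The two expressions agree because the dual of an infimal convolution of norms is the maximum of the dual norms. The next proof applies the classical comparison between real and complex interpolation \cite[Sections 3.3 and 4.7]{BL} to tensor powers.

\begin{lemma}\label{lem:K}
The limit $\kappa(s)=\lim_n\frac1n\log K_n(s)$ exists, and $\kappa(s)\ge\inf_{0<\theta<1}\theta(V_\theta-s)$.
\end{lemma}

\begin{proof}
\textit{Step 1: concavity.}
From \eqref{eq:K} we have $K_n(s)=1$ for $s\le0$, and $K_n(s)\le e^{n(V_1-s)}$ for all $s$. The function $\frac1n\log K_n$ is nonincreasing and $1$-Lipschitz. Tensoring functionals in \eqref{eq:Kdual} gives
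\[
K_{n+n'}(s)\ge K_n(s)K_{n'}(s),\qquad K_{2n}\bigl(\tfrac{s+s'}2\bigr)\ge K_n(s)K_n(s').
\]
By Fekete's lemma, $\kappa=\sup_n\frac1n\log K_n$ exists. It is nonincreasing, $1$-Lipschitz and concave. Hence $\Lambda(\theta)=\sup_s(\theta s+\kappa(s))$ is finite, convex and nonnegative on $[0,1]$, with $\Lambda(0)=0$.

\textit{Step 2: comparison with $V_\theta$.}
Fix $0<\theta<1$. Put $L=e^{n\Lambda(\theta)}\ge1$ and $J=1+\lceil nV_1/(1-\theta)\rceil$. Let $X_0=0$ and $X_J=\rn$. For $0<j<J$, let $X_j$ attain $K_n(j/n)$, which is at most $Le^{-\theta j}$. For all $0\le j\le J$ we then have
\[
\|\rn-X_j\|_1\le Le^{-\theta j},\qquad\|X_j\|_{\rn}\le Le^{(1-\theta)j}.
\]
By \eqref{eq:geo}, $N_\theta(X_j-X_{j-1})\le4L$. Summing over $j$ and using additivity gives $e^{n\theta V_\theta}=N_\theta(\rn)\le4JL$. Letting $n\to\infty$ yields $\theta V_\theta\le\Lambda(\theta)$.

\textit{Step 3: a supporting line.}
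The concave function $\kappa$ has a supporting line at $s$ of slope $-\theta$ for some $\theta\in[0,1]$. Thus $\kappa(s)=\Lambda(\theta)-\theta s$. If $0<\theta<1$, Step 2 proves the claim. If $\theta=0$, then $\kappa(s)=0=\lim_{t\to0}t(V_t-s)$. If $\theta=1$, convexity gives $\Lambda(1)\ge\Lambda(t)/t\ge V_t$ for all $0<t<1$, so $\kappa(s)\ge\lim_{t\to1}t(V_t-s)$.
\end{proof}

\subsection{Theorem on the Overhead Rate}

\begin{theorem}[Optimal overhead of approximate virtual recovery]\label{thm:main}
Let $\rho$ be any tripartite state.
\begin{enumerate}
\item[(i)] For every $\eps\in(0,2)$, $\ \lim_{n\to\infty}\frac1n\nu_\eps(\rn)=V(\rho)$.
\item[(ii)] If $0\le r<V(\rho)$, there is $a>0$ with $\eps_n(r)\ge2-e^{-an}$ for all large $n$.
\item[(iii)] If $V(\rho)<r<V_1(\rho)$, then
\begin{equation}\label{eq:exp}
\lim_{n\to\infty}-\frac1n\log\eps_n(r)=\sup_{0<\theta<1}\frac{\theta}{1-\theta}\bigl(r-V_\theta(\rho)\bigr)\in(0,\infty).
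\end{equation}
\item[(iv)] If $r>V_1(\rho)$, then $\eps_n(r)=0$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho$ is not a VQMC, Theorem~\ref{thm:floor} gives (ii) and shows that $\nu_\eps(\rn)=\infty$ for large $n$. Parts (iii) and (iv) are then empty. Now let $\rho$ be a VQMC.

\emph{Parts (i), (ii) and (iv).} Part (ii) is Proposition~\ref{prop:sc}. Together with $\nu_\eps\ge0$, it gives the lower bound in (i). For the upper bound, divide \eqref{eq:upper} by $n$, let $n\to\infty$, and then let $\theta\to0$. Part (iv) follows from Proposition~\ref{prop:V}(iii).

\emph{Part (iii).} Call the supremum $E$. It is positive because $r>V$. By Proposition~\ref{prop:V}(i), there is $\theta_1<1$ with $V_{\theta_1}>r$, so $E$ is finite. If $V_\theta<r$ and $n$ is large, \eqref{eq:upper} gives
\[
\eps_n(r)\le2\exp\Bigl(-\frac\theta{1-\theta}\bigl[n(r-V_\theta)-\log3\bigr]\Bigr).
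\]
Hence the lower limit in \eqref{eq:exp} is at least $E$.

Conversely, fix $\zeta>0$ and put $s=r+E+\zeta$. The inequality $\theta(r-V_\theta)\le(1-\theta)E$ and the monotonicity of $V_\theta$ give
\[
\theta(V_\theta-s)\ge
\begin{cases}
-E-\theta_1\zeta,&\theta\le\theta_1,\\
-E-\zeta+\theta_1(V_{\theta_1}-r),&\theta>\theta_1 .
\end{cases}
\]
By Lemma~\ref{lem:K}, $\kappa(s)>-E-\zeta$, so $K_n(s)\ge2e^{-n(E+\zeta)}$ for large $n$. Inserting the output of an optimal recovery map into \eqref{eq:K} gives $K_n(s)\le\eps_n(r)+e^{-n(E+\zeta)}$. Thus $\eps_n(r)\ge e^{-n(E+\zeta)}$ for large $n$, and we let $\zeta\to0$.
\end{proof}

\begin{remark}[Trace preservation]
The displayed definition of $\nu_\eps$ in \cite{LLX} does not impose $c_1-c_2=1$. Part (i) holds for that version as well when $0<\eps<1$, by \eqref{eq:upper} and \eqref{eq:weak}. For $\eps\ge1$, that version admits the zero map.
\end{remark}

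\section{Comparison with the Exact Overhead and the CMI}\label{sec:comp}

\subsection{When Approximation Lowers the Rate}

Multiplying an exact linear recovery map by $1-\eps$ produces error $\eps$ and reduces its diamond norm by the factor $1-\eps$. If any map does better than this on one copy, the saving on many copies is exponential.

\begin{theorem}[Single-copy criterion]\label{thm:crit}
A VQMC satisfies $V<V_1$ if and only if some linear map $\cM$ on one copy satisfies
\[
\|\cM[\rho]-\rho\|_1+e^{-V_1}\|\cM\|_\diamond<1 .
\]
\end{theorem}

Both norms have semidefinite representations \cite{Watrous}, so $V_1$ and the minimum of the left-hand side are given by SDPs.

\begin{proof}
Since $K_1\le1$, we must show that $V=V_1$ if and only if $K_1(V_1)=1$. If $K_1(V_1)=1$, take an optimal $w$ in \eqref{eq:Kdual}. The dual family $G(z)=e^{V_1z}w$ gives $V_\theta\ge V_1$ for all $\theta$.

Conversely, let $V=V_1$. Choose dual families $G_j$ with $G_j(1/2)(\rho)\to e^{V_1/2}$, and put $f_j(z)=e^{-V_1z}G_j(z)$. By \eqref{eq:line}, $|f_j(z)(\rho)|\le1$. As in Proposition~\ref{prop:wit}, Montel's theorem and the maximum principle give $f_j(z)(\rho)\to1$ in the open strip. Evaluating $w_j=\int(f_j\varphi_\eta)(x+iy)\,dy$ at $x=0$, $1$ and $\frac12$ gives
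\[
\|w_j\|_1^*\le1,\qquad\|w_j\|_\rho^*\le e^{-(V_1-\eta)},\qquad w_j(\rho)\to1 .
\]
Hence $K_1(V_1-\eta)=1$ for every $\eta>0$, and $K_1(V_1)=1$ by continuity.
\end{proof}

\subsection{Generalized \texorpdfstring{$W$}{W} States}

For $p,\gamma\in(0,1)$, let $\rho_{p,\gamma}$ be the pure state
\[
\sqrt p\,\ket0_A\ket\phi_{BC}+\sqrt{1-p}\,\ket1_A\ket{00}_{BC},\qquad\ket\phi=\sqrt{1-\gamma}\,\ket{10}+\sqrt\gamma\,\ket{01}.
\]
The $W$ state is the case $p=2/3$, $\gamma=1/2$. Put
\[
c_\gamma=\frac{1+\gamma}{1-\gamma},\qquad t=\min\Bigl\{p,\frac{1-p}\gamma\Bigr\},\qquad\omega=(1+\gamma)t .
\]

\begin{proposition}\label{prop:W}
The state $\rho_{p,\gamma}$ has $\nu_0=V_1=\log c_\gamma$, and
\begin{equation}\label{eq:W}
\omega\log c_\gamma\ \le\ V\ \le\ \inf_{u>0}\Bigl(\log\max\Bigl\{1,\frac{u+\gamma}{1-\gamma}\Bigr\}-p\log u\Bigr).
\end{equation}
Consequently $V=\nu_0$ if $p(1+\gamma)=1$, and $V<\nu_0$ otherwise.
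\end{proposition}

\begin{proof}
\textit{Step 1: upper bounds.}
Let $S=\ket{00}\bra0+(1-\gamma)^{-1/2}\ket\phi\bra1$ and
\[
\cR(Z)=SZS^\dagger-\frac\gamma{1-\gamma}\bra1Z\ket1\,\proj{00}.
\]
This map is HPTP. It sends $\proj0$ to $\proj{00}$, $\sqrt{1-\gamma}\,\ket1\bra0$ to $\ket\phi\bra{00}$, and $\gamma\proj0+(1-\gamma)\proj1$ to $\proj\phi$. Hence $\cR[\rho]=\rho$.

Put $D_z=I+(u^{(z-\theta)/2}-1)\proj\phi$ and $\cM_z(Z)=D_z\cR(Z)D_z$. By H\"older's inequality, a map $Z\mapsto\sum_iA_iZB_i^\dagger$ has diamond norm at most $\|\sum_iA_i^\dagger A_i\|_\infty^{1/2}\|\sum_iB_i^\dagger B_i\|_\infty^{1/2}$. This gives
\[
\|\cM_{x+iy}\|_\diamond\le\max\Bigl\{1,\frac{u^{x-\theta}+\gamma}{1-\gamma}\Bigr\}.
\]
At $z=\theta$ we obtain $V_1\le\nu_0\le\log c_\gamma$. The function $F(z)=\cM_z[\rho]=D_z\rho D_z$ is admissible, with $F(\theta)=\rho$ and $\|F(iy)\|_1=1-p+pu^{-\theta}$. By \eqref{eq:N},
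\[
V_\theta\le\frac{1-\theta}\theta\log(1-p+pu^{-\theta})+\log\max\Bigl\{1,\frac{u^{1-\theta}+\gamma}{1-\gamma}\Bigr\}.
\]
Letting $\theta\to0$ proves the upper bound in \eqref{eq:W}.

\textit{Step 2: lower bounds.}
Let $a=t/p$ and $b=\gamma t/(1-p)$, both in $(0,1]$. Define
\[
Y=(a\proj0-b\proj1)\otimes(2\proj\phi-I),\qquad P=\bigl((1-a)\proj0+(1-b)\proj1\bigr)\otimes I .
\]
Then $\Tr[Y\rho]=\omega$ and $\Tr[P\rho]=1-\omega$. Since
\[
\Tr_A\bigl[(a\proj0-b\proj1)_A\,\rho_{AB}\bigr]=t(1-\gamma)\proj1,
\]
we have $\|Y\|_\rho^*\le\omega/c_\gamma$, and therefore $V_1\ge\log c_\gamma$. The operator $P$ is positive and acts only on $A$, so $\|P\|_\rho^*\le1-\omega$.

Let $G(z)=c_\gamma^zY+P$. Inspecting its two diagonal blocks gives $\|G(iy)\|_\infty\le1$, and the preceding bounds give $\|G(1+iy)\|_\rho^*\le1$. Thus $G$ is a dual family, and $N_\theta(\rho)\ge\omega c_\gamma^\theta+1-\omega\ge c_\gamma^{\omega\theta}$. This proves the lower bound in \eqref{eq:W}.

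\textit{Step 3: the equality case.}
If $p(1+\gamma)=1$, then $\omega=1$. Otherwise, the function minimized in \eqref{eq:W} has value $\log c_\gamma$ and nonzero derivative $(1+\gamma)^{-1}-p$ at $u=1$, so its infimum is smaller.
\end{proof}

\begin{example}
The $W$ state has $V=\log3$. Its exact overhead, found in \cite{Chen}, is therefore also the optimal overhead per copy at every error below $2$. For $p=\gamma=1/4$, the choice $u=1/2$ gives
\[
0.159<\tfrac5{16}\log\tfrac53\le V\le\tfrac14\log2<0.174,
\]
whereas exact recovery has rate $\log\frac53\approx0.511$.
\end{example}

\subsection{Physical Recovery and the CMI}

Let $F_{\mathrm{rec}}(\rho)=\max_\cN\|\sqrt\rho\sqrt{\cN[\rho]}\|_1^2$, where $\cN$ ranges over channels. This fidelity of recovery is multiplicative under tensor products \cite{BT}.

\begin{theorem}\label{thm:cmi}
The following statements hold.
\begin{enumerate}
\item[(i)] $V(\rho)\ge-\log F_{\mathrm{rec}}(\rho)$. In particular, $V(\rho)=0$ if and only if $I(A:C|B)_\rho=0$.
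\item[(ii)] There are pure three-qubit VQMCs with arbitrarily small CMI and, at the same time, arbitrarily large $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that the HPTP map $c_1\cN_1-c_2\cN_2$ recovers $\sigma=\rn$ with error at most $1$. Then $\sigma\le c_1\cN_1[\sigma]+\Delta_+$ for some $\Delta_+\ge0$ with $\Tr\Delta_+\le1/2$. Conjugate by $\sqrt\sigma$ and apply the function $X\mapsto\Tr\sqrt X$, which is monotone and subadditive on positive operators. This gives
\[
1\le\sqrt{c_1F_{\mathrm{rec}}(\rho)^n}+\sqrt{1/2}.
\]
Theorem~\ref{thm:main}(i) now yields the inequality. If $V=0$, then $F_{\mathrm{rec}}=1$ and $\rho$ is a QMC. Conversely, a QMC has $V\le\nu_0=0$.

(ii) For $\rho_{p,\gamma}$ we have $I(A:C|B)\le2S(A)=2h(p)$, where $h$ is the binary entropy. For $p\le1/2$, Eq.~\eqref{eq:W} gives $V\ge p\log c_\gamma$. Choose $p$ small, and then $\gamma$ close to $1$.
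\end{proof}

The corresponding separation in \cite{LLX} is proved for exact recovery with a family of growing dimension. Part (ii) uses three qubits and applies to the rate at every error below $2$. Table~\ref{tab:classes} summarizes the resulting classification.

\begin{table}[t]
\caption{Recovery of $n$ copies at a fixed error $\eps\in(0,2)$.}
\label{tab:classes}
\centering\footnotesize
\begin{tabular}{@{}llll@{}}
\hline
Class & $V$ & Optimal overhead & Example\\
\hline
QMC & $0$ & $1$ & product states\\
VQMC, not QMC & positive and finite & $e^{nV+o(n)}$ & $W$, with $V=\log3$\\
not VQMC & $\infty$ & infeasible for large $n$ & GHZ\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

Approximate virtual recovery of many copies has a sharp threshold at the single-copy rate $V$. The error tends exponentially to $2$ below the threshold, and the family $V_\theta$ determines its decay above the threshold. Any amount of ghost information makes the threshold infinite.

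Three questions remain open. First, \eqref{eq:V} is an optimization over analytic functions, and we have no closed form for it in general. For generalized $W$ states off the curve $p(1+\gamma)=1$, we have only the bounds \eqref{eq:W}. Second, we have not determined the best exponents in Theorem~\ref{thm:floor} and Theorem~\ref{thm:main}(ii). Third, the compactness argument in Proposition~\ref{prop:wit} gives no convergence rate, so the second-order term of $\nu_\eps(\rn)$ is unknown.

\end{document}
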